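\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\diff}{{\mathrm d}}
\newcommand{\iu}{{\mathrm i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\ns}{ns}
\DeclareMathOperator{\jcs}{cs}
\DeclareMathOperator{\jds}{ds}
\DeclareMathOperator{\jdc}{dc}

\begin{document}

\title[Sharp branch point area theorems]
{Sharp branch point area theorems and\\ quasiconformal extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

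\begin{abstract}
Abuzyarova and Hedenmalm found an area theorem with two square root branch
points which underlies Goluzin's estimate of $\psi''/\psi'$ in the class
$\Sigma$. We prove its sharp form for maps of Grunsky norm at most $k$, in
particular for maps with a $k$-quasiconformal extension, for every
$0<k\le1$. The constants and extremal maps are explicit. This gives the exact
counterparts of the inequalities of Goluzin and of Koebe and Bieberbach, and
shows that the best bound for $(|z|^2-1)|z\psi''/\psi'|$ is
$\frac8\pi\arcsin k+\frac8{\pi^2}\arcsin^2k$, rather than $6k$. We also obtain
a sharp area theorem for any number of branch points with real exponents, and
show that for $k<1$ only square roots lead to sharp pointwise estimates. For
two branch points, we find the exact range of complex exponents for which the
method works.
\end{abstract}

\maketitle

\section{Introduction}

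\noindent{\bf Area theorems.}
Let $\Sigma$ be the class of univalent functions
$\psi(z)=z+b_0+b_1z^{-1}+\dots$ on $\D_e=\{1<|z|\le\infty\}$, and $\cS$ the
class of univalent functions $\varphi(z)=z+a_2z^2+\dots$ holomorphic on the
unit disk $\D$. Gr\"onwall's inequality $\sum n|b_n|^2\le1$ says that the set
omitted by $\psi$ has nonnegative area. When this area vanishes, $\psi$ is
called \emph{full}.

For $0<k<1$, let $\Sigma(k)$ and $\cS(k)$ consist of the maps which extend to
quasiconformal homeomorphisms of $\C$ with complex dilatation bounded by $k$.
Put $\Sigma(1)=\Sigma$ and $\cS(1)=\cS$. K\"uhnau \cite{K71} and Lehto \cite{L}
showed that $\sum n|b_n|^2\le k^2$ on $\Sigma(k)$. The quantity behind this
improvement is the \emph{Grunsky norm} $\varkappa(\psi)$, the operator norm on
$\ell^2$ of the matrix $(\sqrt{mn}\,\gamma_{mn})$, where
\[
\log\frac{\psi(z)-\psi(w)}{z-w}=-\sum_{m,n\ge1}\gamma_{mn}z^{-m}w^{-n}.
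\]
We have $\varkappa(\psi)\le k$ for $\psi\in\Sigma(k)$, by the theorems of
Grunsky ($k=1$, see \cite[Ch.~3]{Pom}) and K\"uhnau \cite{K71}. The converse
fails in general \cite{K81}.

\medskip\noindent{\bf The inequality of Abuzyarova and Hedenmalm.}
Fix $\zeta\in\D_e\setminus\{\infty\}$ and put $\lambda=1/|\zeta|$. Let $K,E$
be the complete elliptic integrals of modulus $\lambda$, and $K',E'$ those of
modulus $\sqrt{1-\lambda^2}$. The function
\[
h_\zeta(z)=\frac{\psi'(\zeta)(z-\zeta)}{\psi(z)-\psi(\zeta)}
\]
is holomorphic and zero-free in $\D_e$. Its powers are normalized to equal
$1$ at $\zeta$. For a constant $c$, write
\begin{multline*}
\Psi_c(z)=\frac{h_\zeta(z)^{1/2}\,\psi'(z)}{\psi(z)-\psi(\zeta)}
-\Big(\frac{1-(\bar\zeta z)^{-1}}{1-\lambda^2}\Big)^{1/2}\frac1{z-\zeta}\\
+\frac{c}{z\,[(1-\lambda^2)(1-(\bar\zeta z)^{-1})]^{1/2}}.
\end{multline*}
With $\diff A$ denoting area measure, the main theorem of \cite{AH} states that
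\begin{equation}\label{eq-AH}
\int_{\D_e}|\Psi_{E'/K'}(z)|^2\,\frac{\diff A(z)}{|z-\zeta|}
\le\frac{2\pi\lambda}{1-\lambda^2}\,\frac{E'}{K'},\qquad\psi\in\Sigma,
\end{equation}
with equality exactly for full maps. Its purpose was to explain Goluzin's
sharp estimate \cite[Ch.~IV, \S3]{Gol},
\begin{equation}\label{eq-Gol}
\Big|(1-\lambda^2)\frac{\zeta\psi''(\zeta)}{\psi'(\zeta)}
+4\Big(1-\frac EK\Big)-2\lambda^2\Big|\le4\Big(1-\frac EK\Big).
\end{equation}

\medskip\noindent{\bf The results.}
We find {\sl the sharp form of \eqref{eq-AH} for every value of the Grunsky
norm.} Put
\begin{equation}\label{eq-w}
\tau=\frac{\pi K'}K,\qquad C_n=\cosh n\tau,\qquad S_n=\sinh n\tau,\qquad
w_n=\frac{S_n}{C_n^2-k^2}.
\end{equation}
The function $h_\zeta^{1/2}$ has natural Fourier coefficients $c_n$ on the
double cover of $\D_e$ branched at $\zeta$ and $\infty$. They are defined in
\eqref{eq-cn}. Theorem~\ref{thm-main} states that if $\varkappa(\psi)\le k$,
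then
\[
\sum_{n\ge1}\frac n{w_n}\Big|c_n+\frac{k^2w_n}{C_n}\Big|^2
\le k^2\sum_{n\ge1}nw_n .
\]
For $k=1$ this is equivalent to \eqref{eq-AH}. For $k<1$ it is strictly
stronger, and equality holds for explicit maps in $\Sigma(k)$. The same
inequality, summed over half-integers, holds in $\cS(k)$. We deduce the exact
ranges of $\psi''/\psi'$ on $\Sigma(k)$ and of $\varphi''/\varphi'$ on
$\cS(k)$ (Theorem~\ref{thm-disk}), and the best possible uniform estimate
(Theorem~\ref{thm-unif})
\begin{equation}\label{eq-unif}
(|z|^2-1)\Big|\frac{z\psi''(z)}{\psi'(z)}\Big|
\le\frac8\pi\arcsin k+\frac8{\pi^2}\arcsin^2k,\qquad\varkappa(\psi)\le k.
\end{equation}
For $0<k<1$ this is smaller than the customary bound $6k$, which comes from
\eqref{eq-Gol} and the Schwarz lemma.

We also examine how far the method reaches. Theorem~\ref{thm-gen} is a sharp
area theorem for any finite set of branch points, any real exponents, and
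poles of any order. For $k<1$, it yields a sharp pointwise estimate on
$\Sigma(k)$ if and only if all the exponents lie in $\frac12\Z$
(Theorem~\ref{thm-sqrt}). With two branch points, a complex exponent
$\theta\notin\Z$ can be used at every point $\zeta$ if and only if
\begin{equation}\label{eq-lens}
0<\re\theta<1\quad\text{and}\quad k\,|\sin\pi\theta|\le\sin(\pi\re\theta).
\end{equation}
For $k=1$ and arbitrary $\theta$, the admissible points $\zeta$ are determined
by the first zero of a hypergeometric function (Theorem~\ref{thm-complex}).

\medskip\noindent{\bf Earlier work.}
The closest development of \cite{AH} is due to Shimorin \cite{Sh}. He derived
general branch point area theorems for univalent functions from the indefinite
inner product on the two-sided Dirichlet space. Section~2 adopts this point of
view, and we claim no novelty for the case $k=1$ of Theorem~\ref{thm-gen}.

Unbranched area theorems for maps with quasiconformal extension are found in
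\cite{Al,Hoy,K71,L,LT}. The role of the equation
$\bar\partial f=\omega\,\overline{\partial f}$ for extremal maps is familiar
from the work of K\"uhnau, and Hoy \cite{Hoy} used it to get sharp area
theorems on multiply connected domains. By a M\"obius transformation, the range
problem for $\psi''/\psi'$ on $\Sigma(k)$ is equivalent to that for the value
of a normalized map at a point. Problems of this kind were studied by
variational methods (see \cite{KK,KT}). We have not been able to compare our
formulas with those sources, so the disks of Theorem~\ref{thm-disk} may occur
there in another form for the quasiconformal classes. The constant in
\eqref{eq-unif} is a companion of the sharp coefficient bound of Schiffer and
Schober \cite{SS} (see Remark~\ref{rem-SS}). Its slope $8/\pi$ at $k=0$ is
Per\"al\"a's constant for the Bergman projection onto the Bloch space
\cite{Per}.

\section{The general area-type inequality}

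\noindent{\bf An indefinite form.}
Throughout, $0<k\le1$. Let $\cD$ be the space of functions
$f=\sum_{n\in\Z}f_nz^n$, holomorphic in some annulus $1<|z|<r$, with
$\sum|n||f_n|^2<\infty$. Put
\[
B_k(f,g)=\sum_{n>0}n\big(f_{-n}\bar g_{-n}-k^2f_n\bar g_n\big),\qquad
B_k(f)=B_k(f,f).
\]
We start from a version of the classical polynomial area theorem.

\begin{prop}\label{prop-basic}
Let $\psi\in\Sigma$ with $\varkappa(\psi)\le k$. Let $R$ be holomorphic and
nonconstant on a domain containing $\C\setminus\psi(\D_e)$. Then
$f=R\circ\psi$ belongs to $\cD$, and $B_k(f)\le0$. For $k=1$, equality holds
if and only if $\psi$ is full. For $k<1$ and $\psi\in\Sigma(k)$, equality holds
if and only if there is a constant $\omega$ with $|\omega|=k$ such that
\begin{equation}\label{eq-omega}
f_{-n}=\omega\bar f_n,\qquad n>0.
\end{equation}
\end{prop}

\begin{proof}
Since $R'$ is bounded near the omitted set, $f\in\cD$. The Faber polynomials
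satisfy $\Phi_m(\psi(z))=z^m+m\sum_n\gamma_{mn}z^{-n}$ \cite[Ch.~3]{Pom}. For a
polynomial $R$ we thus have $f_{-n}=\sum_{m>0}m\gamma_{mn}f_m$, and so
$B_k(f)\le0$. By Runge's theorem, a general $R$ is a uniform limit of
polynomials on the curve $\psi(\{|z|=r\})$, for some $r>1$. Each coefficient
then converges, and so does $\sum_{n>0}n|f_n|^2$, by Cauchy's estimates.
Fatou's lemma gives $B_k(f)\le0$.

By Green's formula, $-\pi B_1(f)$ is the integral of $|R'|^2$ over the omitted
set. This settles the case of equality for $k=1$.

Let $k<1$ and $\psi\in\Sigma(k)$. The extension of $\psi$ defines $f$ on
$\bar\D$. Write $f=H+g$, where $H$ is harmonic and $g\in W^{1,2}_0(\D)$. In
$L^2(\D)$, integration by parts gives $\partial g\perp\partial H$,
$\bar\partial g\perp\bar\partial H$ and $\|\partial g\|=\|\bar\partial g\|$.
Hence
\[
\int_\D\big(|\bar\partial f|^2-k^2|\partial f|^2\big)\diff A
=\pi B_k(f)+(1-k^2)\int_\D|\partial g|^2\diff A .
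\]
The integrand on the left is nonpositive. If $B_k(f)=0$, then $g=0$, and the
holomorphic functions $\overline{\bar\partial f}$ and $k\,\partial f$ have the
same modulus. So $\bar\partial f=\omega\overline{\partial f}$ with
$|\omega|=k$, which is \eqref{eq-omega}. The converse is clear.
\end{proof}

\noindent{\bf Construction of extremal maps.}
For $k<1$, let $\cF_k$ be the set of $k$-quasiconformal homeomorphisms of $\C$
which are conformal in $\D_e$, with $\psi(z)=z+O(1/z)$. It is compact under
uniform convergence. The next argument is the usual fixed point method for
quasilinear Beltrami equations. For the facts used, see \cite{AIM}.

\begin{prop}\label{prop-fix}
Let $|\omega|=k<1$. To each $\psi\in\cF_k$ assign a measurable function
$q_\psi$ on $\D$, finite and nonzero almost everywhere. Suppose that
$q_{\psi_j}\to q_\psi$ almost everywhere whenever $\psi_j\to\psi$. Then some
$\psi\in\cF_k$ satisfies
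\[
\bar\partial\psi=\omega\,\frac{|q_\psi|}{q_\psi}\,\overline{\partial\psi}
\quad\text{almost everywhere in }\D.
\]
\end{prop}

\begin{proof}
Let $\mathbf C$ and $\mathbf S$ be the Cauchy and Beurling transforms. Let
$\mathcal C$ be the closed convex set of all $\eta\in L^2(\D)$ with
$|\eta|\le k$. Since $\mathbf S$ is an isometry of $L^2(\C)$, the equation
$p=\eta\,(1+\overline{\mathbf Sp})$ has a unique solution $p\in L^2(\D)$ for
each $\eta\in\mathcal C$. We may write $p=\mu(1+\mathbf Sp)$ with $|\mu|\le k$
and $\mu=0$ off $\D$. Thus $\psi^\eta=z+\mathbf Cp$ is the principal solution
of a Beltrami equation, and $\psi^\eta\in\cF_k$.

If $\eta_j\to\eta$ in $\mathcal C$, then by dominated convergence
\[
(1-k)\|p_j-p\|\le\|(\eta_j-\eta)(1+\overline{\mathbf Sp})\|\to0 .
\]
An element of the compact set $\cF_k$ is determined by its
$\bar\partial$-derivative, so $\psi^{\eta_j}\to\psi^\eta$. Also,
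$\psi\mapsto\omega|q_\psi|/q_\psi$ is continuous from $\cF_k$ to $\mathcal C$.
The composition of these two maps is a continuous self-map of $\mathcal C$ with
relatively compact range. By Schauder's theorem it has a fixed point.
\end{proof}

We shall take $q_\psi=(R'\circ\psi)^2$, where $R$ may depend on $\psi$. For the
resulting map, $f=R\circ\psi$ satisfies
$\bar\partial f=\omega\overline{\partial f}$ in $\D$. Then $f-\omega\bar f$ is
holomorphic in $\D$ and continuous on $\bar\D$, so {\sl \eqref{eq-omega}
holds with the prescribed value of $\omega$.}

\medskip\noindent{\bf Branch points.}
Fix distinct points $\zeta_1,\dots,\zeta_N\in\D_e\setminus\{\infty\}$ and real
numbers $\theta_1,\dots,\theta_N$, not all integers. Put
\[
Z=\{\zeta_1,\dots,\zeta_N,\infty\},\qquad
\chi(z)=\prod_j(1-z/\zeta_j)^{-\theta_j},
\]
with the principal branch near $\bar\D$. Consider the multivalued functions
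$u=\chi g$, where $g$ is meromorphic in $\D_e$ with poles only in $Z$, and
$u\in\cD$ near the unit circle. At each point of $Z$, such a function expands
in real powers of the local parameter $z-\zeta_j$ or $1/z$. The finitely many
terms with negative exponent form the \emph{singular part} of $u$. Let $\cH$ be
the space of those $u$ whose singular part vanishes.

The form $\bar u\,\diff u$ is single-valued. For $u\in\cH$, Stokes' theorem
gives $\int_{\D_e}|u'|^2\diff A=\pi B_1(u)$, with no contribution from $Z$.
Therefore
\begin{equation}\label{eq-pos}
B_k(u)=\frac1\pi\int_{\D_e}|u'|^2\diff A+(1-k^2)\sum_{n>0}n|u_n|^2,
\qquad u\in\cH .
\end{equation}
The Dirichlet integral controls $u'$ locally uniformly in $\D_e\setminus Z$.
It controls $u$ as well: if $\theta_j\notin\Z$, the integral of $\diff u$ along
a loop from $z$ around $\zeta_j$ is $(e^{-2\pi\iu\theta_j}-1)u(z)$. By Cauchy's
estimates on a circle $|z|=r>1$, it also controls $\sum_{n>0}n|u_n|^2$, and
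hence $\sum|n||u_n|^2$. Vanishing of the singular part is preserved under
locally uniform limits. It follows that $(\cH,B_k)$ is a Hilbert space, on
which $B_k(\cdot,f)$ is bounded for every $f\in\cD$.

Now fix a polynomial $P\ne0$, and for $\psi\in\Sigma$ put
\begin{equation}\label{eq-f}
f=(P\circ\psi)\,\chi\prod_jh_{\zeta_j}^{\theta_j}.
\end{equation}
Then $f=R\circ\psi$, where
$R(w)=\text{const}\cdot P(w)\prod_j(w-\psi(\zeta_j))^{-\theta_j}$. This $R$ is
nonconstant, and it is holomorphic inside the curve $\psi(\{|z|=r\})$ for $r$
close to $1$. By the Riesz representation theorem, there is a unique
$M\in f+\cH$ such that
\[
B_k(u,M)=0\quad\text{for all }u\in\cH .
\]
{\sl The function $M$ depends only on the singular part of $f$,} hence only on
finitely many coefficients of $\psi$ at the points of $Z$.

\begin{thm}\label{thm-gen}
If $\varkappa(\psi)\le k$, then
\begin{equation}\label{eq-gen}
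\frac1\pi\int_{\D_e}|f'-M'|^2\diff A+(1-k^2)\sum_{n>0}n|f_n-M_n|^2\le-B_k(M).
\end{equation}
The cases of equality are those of Proposition~\ref{prop-basic}. For every
choice of $k$, $P$, the points $\zeta_j$ and the exponents $\theta_j$, equality
is attained in $\Sigma(k)$.
\end{thm}

\begin{proof}
By \eqref{eq-pos} and the definition of $M$, the left-hand side equals
$B_k(f-M)=B_k(f)-B_k(M)$. Now apply Proposition~\ref{prop-basic}. For $k=1$,
any full map gives equality.

Let $k<1$ and $\psi\in\cF_k$. Then $h_{\zeta_j}$ has a continuous logarithm on
the sphere which vanishes at $\zeta_j$, and this logarithm depends continuously
on $\psi$. So $R'(\psi(z))$ depends continuously on $\psi$ for each $z\in\D$.
It vanishes at only finitely many points of $\D$. Hence
Proposition~\ref{prop-fix} supplies a map satisfying \eqref{eq-omega}.
\end{proof}

\noindent{\bf The special role of square roots.}
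A \emph{local functional} is a nonzero functional $\ell$ on $\cH$ which is a
finite linear combination of Laurent coefficients of $u/\chi$ at points of
$\D_e$. It is bounded, and we write $\|\ell\|$ for its norm on $(\cH,B_k)$.
Pointwise estimates are obtained from \eqref{eq-gen} by the Cauchy--Schwarz
inequality:
\begin{equation}\label{eq-pt}
|\ell(f-M)|^2\le-\|\ell\|^2B_k(M).
\end{equation}

\begin{thm}\label{thm-sqrt}
Let $0<k<1$. There is a local functional $\ell$ for which equality in
\eqref{eq-pt} is attained in $\Sigma(k)$ if and only if $2\theta_j\in\Z$ for
all $j$.
\end{thm}

\begin{proof}
If $f$ satisfies \eqref{eq-omega}, then for $u\in\cH$ and $r$ close to $1$,
\begin{equation}\label{eq-res}
B_k(u,f-M)=B_k(u,f)=\bar\omega\sum_{n\in\Z}nu_{-n}f_n
=\frac{\bar\omega}{2\pi\iu}\oint_{|z|=r}u\,\diff f .
\end{equation}

Suppose that all $2\theta_j$ are integers, and take an extremal map from
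Theorem~\ref{thm-gen}. Then $u\,\diff f$ is single-valued and meromorphic in
$\D_e$, so \eqref{eq-res} is a multiple of the sum of its residues. This
functional is nonzero. Indeed, $f\notin\cH$ because $B_k(f)=0$, so the
expansion of $f$ at some point of $Z$ begins with a negative power $t^{-s}$ of
the local parameter. We may choose $u$ beginning with $t^s$ there and vanishing
to high order at the other points of $Z$. Thus $\ell=B_k(\cdot,f-M)$ is a local
functional, and it gives equality in \eqref{eq-pt}.

Conversely, suppose that equality holds in \eqref{eq-pt}. Then $B_k(f)=0$, so
\eqref{eq-omega} holds, and $B_k(\cdot,f-M)$ is a multiple of $\ell$. Choose a
rational function $Q\not\equiv0$, with its only pole at the origin, which
vanishes to high order on $Z$ and at the points involved in $\ell$. Then
$\chi Qz^{-n}\in\ker\ell$ for all $n\ge0$. By \eqref{eq-res}, the Laurent
series of $\chi Qf'$ on $|z|=r$ contains only negative powers. So $\chi Qf'$
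continues to a single-valued function on $\D_e$. But it equals $\chi^2$ times a
nonzero meromorphic function. Hence $\chi^2$ is single-valued, that is,
$2\theta_j\in\Z$ for all $j$.
\end{proof}

\section{Applications}

\noindent{\bf Elliptic coordinates.}
We now make the square root case explicit, for $\Sigma$ and $\cS$
simultaneously. We keep the notation \eqref{eq-w}. All Jacobi functions have
modulus $\lambda$, and we refer to \cite[Ch.~22]{WW} for their properties. Put
\[
x=\frac{2Kv}\pi,\qquad z=\sigma(v)=\zeta\,\jdc^2x .
\]
The function $\sigma$ maps the strip $|\im v|<\tau/4$ onto $\D_e$, and it
identifies $v$ exactly with the points of $\pm v+\pi\Z$. The edges of the strip
go to the unit circle, because $|\sn x|=\lambda^{-1/2}$ when
$\im x=\pm K'/2$. We have $\sigma(0)=\zeta$, $\sigma(\pi/2)=\infty$, and, with
$\xi=1/\zeta$,
\begin{equation}\label{eq-sigma}
z-\zeta=\frac{(1-\lambda^2)\zeta}{\jcs^2x},\qquad
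\frac1z-\xi=-\frac{(1-\lambda^2)\xi}{\jds^2x}.
\end{equation}

\emph{Case $\Sigma$.} Let $\psi\in\Sigma$ with $\varkappa(\psi)\le k$, and put
\[
I=I_\Sigma=\{1,2,3,\dots\},\qquad J(v)=\frac{2K}\pi\jcs x,\qquad h=h_\zeta .
\]

\emph{Case $\cS$.} Let $\varphi\in\cS$, and suppose that its square root
transform $\psi_2(z)=\varphi(z^{-2})^{-1/2}$ satisfies
$\varkappa(\psi_2)\le k$. This holds if $\varphi\in\cS(k)$, since then
$\psi_2\in\Sigma(k)$. Put
\[
I=I_\cS=\{\tfrac12,\tfrac32,\dots\},\qquad J(v)=\frac{2K}\pi\jds x,\qquad
h(z)=\frac{\varphi'(\xi)(1/z-\xi)}{\varphi(1/z)-\varphi(\xi)} .
\]

In both cases, $J(v)\,[1-h(\sigma(v))^{1/2}]$ is odd and holomorphic in the
strip. Under $v\mapsto v+\pi$ it is invariant in the first case and changes
sign in the second. So we may define $c_n$ by
\begin{equation}\label{eq-cn}
J(v)\,h(\sigma(v))^{1/2}=J(v)-2\sum_{n\in I}c_n\sin2nv .
\end{equation}

Near the upper edge of the strip, write the left-hand side of \eqref{eq-cn} as
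$f(z)$. By \eqref{eq-sigma}, in case $\Sigma$ the function $f$ is a constant
multiple of $(\psi(z)-\psi(\zeta))^{-1/2}$. In case $\cS$ it is a constant
multiple of $(\varphi(1/z)-\varphi(\xi))^{-1/2}$. Then $f=\sum f_nz^n$ with
$n\in\frac12+\Z$, and we define $B_k(f)$ by the same formula as before. Here
$f(z^2)=R_2(\psi_2(z))$, where
$R_2(w)=\text{const}\cdot w\,(1-\varphi(\xi)w^2)^{-1/2}$ is holomorphic near
the set omitted by $\psi_2$. The substitution of $z^2$ for $z$ doubles $B_k$.
Thus, in both cases, Proposition~\ref{prop-basic} gives $B_k(f)\le0$ and
describes the cases of equality.

\medskip\noindent{\bf Diagonalization of the form.}

\begin{prop}\label{prop-diag}
In both cases,
\[
\frac12B_k(f)=\sum_{n\in I}\frac n{w_n}\Big|c_n+\frac{k^2w_n}{C_n}\Big|^2
-k^2\sum_{n\in I}nw_n .
\]
For $|\omega|=k$, the relation \eqref{eq-omega} is equivalent to
\begin{equation}\label{eq-extr}
c_n=-\frac{k^2w_n}{C_n}-\omega w_n,\qquad n\in I .
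\end{equation}
\end{prop}

\begin{proof}
Put $U(z)=\sum_{n>0}f_{-n}z^{-n}$ and $V(z)=\sum_{n>0}\bar f_nz^{-n}$. In case
$\cS$ we use the branch $z^{1/2}=\zeta^{1/2}\jdc x$. As functions of $v$, both
$U$ and $V$ are even and holomorphic in the strip, with the same behavior as
$J$ under $v\mapsto v+\pi$. Moreover, $V$ is holomorphic in a wider strip.
Hence
\[
U=\sum_{n\in I}U_n\cos2nv,\qquad V=\sum_{n\in I}\bar V_n\cos2nv .
\]
The rectangle $0<\re v<\pi$, $0<\im v<\tau/4$ covers $\D_e$ once, up to a null
set. On it, the derivatives of the functions $\cos2nv$, $n\in I$, are
orthogonal, with squared norms
$2\pi n^2\int_0^{\tau/4}\cosh4ny\,\diff y=\frac\pi2nS_n$. By conformal
invariance of the Dirichlet integral,
\begin{equation}\label{eq-UV}
B_k(f)=\frac12\sum_{n\in I}nS_n\big(|U_n|^2-k^2|V_n|^2\big).
\end{equation}

On the upper edge we have $|z|=1$ and $\bar v=v-\iu\tau/2$. There,
\begin{align*}
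\sum_{n>0}f_nz^n=\overline{V(z)}&=\sum_{n\in I}V_n\cos(2nv-\iu n\tau)\\
&=\sum_{n\in I}V_n\,(C_n\cos2nv+\iu S_n\sin2nv).
\end{align*}
The first and last members are holomorphic near the edge, so they agree near
it. Next, take the classical Fourier series of $\jcs$ and $\jds$, and expand
their leading terms $\cot v$ and $1/\sin v$ in powers of $e^{\iu v}$. This
gives
\[
J(v)=\text{const}+2\sum_{n\in I}\Big(\frac{S_n}{C_n}\sin2nv-\iu\cos2nv\Big),
\qquad0<\im v<\tau,
\]
where the constant is zero in case $\cS$. We compare coefficients in
\eqref{eq-cn} just below the edge, and get $U_n+C_nV_n=-2\iu$ and
$\iu S_nV_n=2(S_n/C_n-c_n)$. That is,
\[
U_n=-\frac{2\iu C_n}{S_n}\,c_n,\qquad
V_n=-\frac{2\iu}{S_n}\Big(\frac{S_n}{C_n}-c_n\Big).
\]
So \eqref{eq-UV} becomes
\[
\frac12B_k(f)=\sum_{n\in I}\frac n{S_n}
\Big(C_n^2|c_n|^2-k^2\Big|\frac{S_n}{C_n}-c_n\Big|^2\Big).
\]
Completing the square in each term proves the first assertion.

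The relation \eqref{eq-omega} means $U=\omega V$, or $U_n=\omega\bar V_n$, or
$-C_nc_n=\omega(S_n/C_n-\bar c_n)$. Since $C_n>k$, this equation has only one
solution, and \eqref{eq-extr} solves it.
\end{proof}

\begin{thm}[The area-type estimate]\label{thm-main}
Let $0<k\le1$. In case $\Sigma$ and in case $\cS$,
\begin{equation}\label{eq-main}
\sum_{n\in I}\frac n{w_n}\Big|c_n+\frac{k^2w_n}{C_n}\Big|^2
\le k^2\sum_{n\in I}nw_n .
\end{equation}
For $k=1$, equality holds exactly for the full maps. For $k<1$ and each
$\omega$ with $|\omega|=k$, there is a map in $\Sigma(k)$, respectively
$\cS(k)$, with the coefficients \eqref{eq-extr}. These are the only cases of
equality in that class.
\end{thm}

\begin{proof}
By Propositions \ref{prop-basic} and \ref{prop-diag}, only the existence
remains to be shown. In case $\Sigma$, the function $f$ is a fixed multiple of
\eqref{eq-f} with $N=1$, $\theta_1=\frac12$ and $P=1$. The proof of
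Theorem~\ref{thm-gen} therefore applies, for each $\omega$.

In case $\cS$, associate with $\psi\in\cF_k$ the map
$\varphi(z)=1/(\psi(1/z)-\psi(0))$, which lies in $\cS(k)$. Then
$f=R\circ\psi$, where
\[
R(w)^2=-\frac{4K^2}{\pi^2}(1-\lambda^2)\,\xi\varphi'(\xi)
\Big(\frac1{w-\psi(0)}-\varphi(\xi)\Big)^{-1}.
\]
The function $(R')^2$ is rational and depends continuously on $\psi$, so
Proposition~\ref{prop-fix} applies to $q_\psi=(R'\circ\psi)^2$. For the
resulting map, $F(z)=f(z^2)$ is single-valued and continuous on $\bar\D$, and
$\bar\partial F=\omega\overline{\partial F}$ away from the origin. Hence
$F-\omega\bar F$ is holomorphic in $\D$, which gives \eqref{eq-omega}.
\end{proof}

The extremal maps are explicit: \eqref{eq-cn} and \eqref{eq-extr} give $h$, and
$h$ determines $\varphi$, or $\psi$ up to an additive constant.

\medskip\noindent{\bf Comparison with \eqref{eq-AH}.}
Consider case $\Sigma$, and rotate so that $\zeta>1$. Substitute $z=\sigma(v)$,
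using \eqref{eq-sigma} and $1-\lambda/z=(1-\lambda^2)/\dn^2x$. We obtain
\[
\frac{\Psi_c(z)\,\diff z}{(z-\zeta)^{1/2}}
=-\frac{2\sqrt\lambda}{\sqrt{1-\lambda^2}}
\Big(\frac{\diff}{\diff x}\big(h^{1/2}\jcs x\big)+\ns^2x-c\Big)\diff x .
\]
By \eqref{eq-cn} and the Fourier series of $\jcs$ and $\ns^2$,
\begin{equation}\label{eq-ns}
\frac{\diff}{\diff x}\big(h^{1/2}\jcs x\big)+\ns^2x
=1-\frac EK-\frac{\pi^2}{K^2}\sum_{n\ge1}n\Big(c_n+\frac1{S_nC_n}\Big)\cos2nv .
\end{equation}
Integration over the rectangle gives
\begin{multline}\label{eq-comp}
\frac{1-\lambda^2}{4\lambda}\int_{\D_e}|\Psi_c|^2\frac{\diff A}{|z-\zeta|}\\
=KK'\Big|c-1+\frac EK\Big|^2
+\frac{\pi^3}{2K^2}\sum_{n\ge1}nS_n\Big|c_n+\frac1{S_nC_n}\Big|^2 .
\end{multline}
The Fourier series of $\dn^2$ at the origin, and Legendre's relation, give
\begin{equation}\label{eq-sum}
\sum_{n\ge1}\frac n{S_n}=\frac{K(K-E)}{\pi^2},\qquad
\frac{E'}{K'}-1+\frac EK=\frac\pi{2KK'} .
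\end{equation}
For $k=1$ we have $w_n=1/S_n$. So \eqref{eq-comp} with $c=E'/K'$ shows that
{\sl \eqref{eq-AH} is the case $k=1$ of \eqref{eq-main}.} For $k<1$ our
inequality is strictly stronger, because
$B_k(f)=B_1(f)+(1-k^2)\sum_{n>0}n|f_n|^2$.

\begin{rem}
The first term on the right of \eqref{eq-comp} does not depend on $\psi$. In
particular, \eqref{eq-AH} remains true with $1-E/K$ in place of $E'/K'$ on both
sides. This replacement should be made before the Cauchy--Schwarz inequality is
applied. Otherwise one gets \eqref{eq-Gol} with the larger number $E'/K'$ in
place of $1-E/K$, as in the penultimate estimate of the arXiv version of
\cite{AH}.
\end{rem}

\noindent{\bf The inequalities of Goluzin and Koebe--Bieberbach for all $k$.}
Put
\[
\alpha=\frac{4\pi^2k^2}{K^2}\sum_{n\in I}\frac{nw_n}{C_n},\qquad
\rho=\frac{4\pi^2k}{K^2}\sum_{n\in I}nw_n .
\]
We write $\alpha_\Sigma,\rho_\Sigma$ when $I=I_\Sigma$, and
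$\alpha_\cS,\rho_\cS$ when $I=I_\cS$.

\begin{thm}\label{thm-disk}
Let $0<k\le1$, $0<\lambda<1$, $|\zeta|=1/\lambda$ and $|\xi|=\lambda$. If
$\psi\in\Sigma$ and $\varkappa(\psi)\le k$, then
\[
\Big|(1-\lambda^2)\frac{\zeta\psi''(\zeta)}{\psi'(\zeta)}+\alpha_\Sigma\Big|
\le\rho_\Sigma .
\]
If $\varphi\in\cS$ and $\varkappa(\psi_2)\le k$, then
\[
\Big|(1-\lambda^2)\frac{\xi\varphi''(\xi)}{\varphi'(\xi)}-\alpha_\cS\Big|
\le\rho_\cS .
\]
Every point of these closed disks is attained in $\Sigma(k)$ and $\cS(k)$,
respectively.
\end{thm}

\begin{proof}
Let $X=4\pi^2K^{-2}\sum_{n\in I}nc_n$. Compare the terms of order $v$ in
\eqref{eq-cn}, using \eqref{eq-sigma} and $J(v)=1/v+O(v)$. In the two cases we
find, respectively,
\[
X=(1-\lambda^2)\frac{\zeta\psi''(\zeta)}{\psi'(\zeta)},\qquad
X=-(1-\lambda^2)\frac{\xi\varphi''(\xi)}{\varphi'(\xi)} .
\]
By the Cauchy--Schwarz inequality and \eqref{eq-main},
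\[
\Big|\sum_{n\in I}n\Big(c_n+\frac{k^2w_n}{C_n}\Big)\Big|
\le k\sum_{n\in I}nw_n,
\]
that is, $|X+\alpha|\le\rho$.

For $k<1$, the maps \eqref{eq-extr} give $X=-\alpha-\rho\,\omega/k$, so the
whole boundary circle is attained. The identity map gives $X=0$. Now let
$k\le1$, and let $X\ne0$ be an interior point of the disk. The numbers $\alpha$
and $\rho$ are continuous in $k\in[0,1]$ and vanish at $k=0$. Hence $X$ lies on
the boundary circle for some $k'\in(0,k)$, and is attained. For $k=1$, the
boundary is attained by compactness.
\end{proof}

For $k=1$, \eqref{eq-sum} gives $\rho_\Sigma=4(1-E/K)$. For the identity map,
the left-hand side of \eqref{eq-ns} is $(1-\dn x)/\sn^2x$, which equals
$\lambda^2/2$ at $x=0$. So $\alpha_\Sigma=4(1-E/K)-2\lambda^2$, and we recover
\eqref{eq-Gol}. The second disk, being the exact range, is then that of Koebe
and Bieberbach, with $\alpha_\cS=2\lambda^2$ and $\rho_\cS=4\lambda$.

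\medskip\noindent{\bf The uniform estimate.}

\begin{thm}\label{thm-unif}
Let $0<k\le1$. The estimate \eqref{eq-unif} holds for $1<|z|<\infty$ and all
$\psi\in\Sigma$ with $\varkappa(\psi)\le k$. Its constant is best possible,
even on $\Sigma(k)$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm-disk}, the maximum of the left-hand side of
\eqref{eq-unif} at a point with $|z|=1/\lambda$ is the same for both classes.
It equals
\[
G(\lambda)=\frac{\alpha_\Sigma+\rho_\Sigma}{\lambda^2}
=\frac{4\tau}{(\lambda K')^2}\sum_{n\ge1}
\frac{k\,n\tau\tanh n\tau}{\cosh n\tau-k}.
\]

We first show that $G$ is nondecreasing. Let $\zeta=1/\lambda$. The map
$m(z)=(\zeta z-1)/(z-\zeta)$ is an involution of $\D_e$ which exchanges $\zeta$
and $\infty$. Put
\[
g(z)=\frac{(\zeta^2-1)\psi'(\zeta)}{\psi(m(z))-\psi(\zeta)}
+\zeta+\frac{\zeta^2-1}2\,\frac{\psi''(\zeta)}{\psi'(\zeta)} .
\]
This is the unique M\"obius transform of $\psi\circ m$ with $g(z)=z+O(1/z)$.
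So $\psi\mapsto g$ is an involution of $\Sigma_0(k)$, the subclass of
$\Sigma(k)$ where $b_0=0$. The first term of $g$ vanishes at $z=\zeta$. By the
rotation invariance of $\Sigma_0(k)$,
\[
G(\lambda)=2\max_{g\in\Sigma_0(k)}\ \max_{|z|=1/\lambda}|z\,(g(z)-z)| .
\]
The function $z(g(z)-z)$ is holomorphic in $\D_e$, including at infinity. By
the maximum principle, $G$ is nondecreasing.

As $\lambda\to1$, we have $\tau\to0$ and $K'\to\pi/2$, and the series is a
Riemann sum. Hence
\[
\sup_\lambda G(\lambda)
=\frac{16}{\pi^2}\int_0^\infty\frac{ks\tanh s}{\cosh s-k}\,\diff s
=-\frac{16}{\pi^2}\int_0^\infty\log\Big(1-\frac k{\cosh s}\Big)\diff s .
\]
The last expression is continuous for $0\le k\le1$ and vanishes at $k=0$. Its
derivative with respect to $k$ is
\[
\frac{16}{\pi^2}\int_0^\infty\frac{\diff s}{\cosh s-k}
=\frac{16}{\pi^2}\,\frac{\pi/2+\arcsin k}{\sqrt{1-k^2}} .
\]
Integration gives the constant in \eqref{eq-unif}.
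\end{proof}

\begin{rem}\label{rem-SS}
At the opposite end of the disk, the same computation applies with $-k$ in
place of $k$. It shows that $g(\zeta)$ tends to $2-4(\arccos k/\pi)^2$ as
$\zeta\to1$. This is the sharp bound of \cite{SS} for $|a_2|$, when the
extension of $\varphi\in\cS$ is not required to fix infinity.
\end{rem}

\noindent{\bf Complex exponents.}
Finally, let $\theta\in\C\setminus\Z$, and rotate so that $\zeta=1/\lambda$.
For $\psi\in\Sigma$, put
\[
f=(1-\lambda z)^{-\theta}h_\zeta^\theta,\qquad y=(\sqrt n\,f_{-n})_{n\ge1}.
\]
For nonreal $\theta$ the identity \eqref{eq-pos} is not available, so we
compute $B_k(f)$ directly. Define sequences $a,b$ and a Hilbert--Schmidt
operator $T=T(\theta,\lambda)$ on $\ell^2$ by
\[
a_m=\sqrt m\,\frac{(\theta)_m}{m!}\lambda^m,\qquad
b_n=\sqrt n\,\frac{(1-\theta)_n}{n!}\lambda^n,\qquad
T_{mn}=\frac{a_mb_n}{m+n},
\]
where $m,n\ge1$ and $(\theta)_m=\theta(\theta+1)\cdots(\theta+m-1)$.

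Let $\mathcal N$ be the space of functions $u=(1-\lambda z)^{1-\theta}g$, with
$g$ holomorphic in $\D_e$ and $g(\infty)=0$. We claim that the Laurent
coefficients of $u\in\mathcal N$ in $1<|z|<1/\lambda$ satisfy
\begin{equation}\label{eq-T}
u_m=-\sum_{n\ge1}\frac n{m+n}\,\frac{(\theta)_m}{m!}\,
\frac{(1-\theta)_n}{n!}\,\lambda^{m+n}u_{-n},\qquad m\ge0 .
\end{equation}
To see this, let $p_n$ be the Taylor polynomial of degree $n-1$ of
$(1-t)^{\theta-1}$. The polynomial $(1-t)p_n'-(1-\theta)p_n$ has degree $n-1$
and is $O(t^{n-1})$ at the origin. Reading off its leading coefficient, we get
\[
\frac{\diff}{\diff t}\big[(1-t)^{1-\theta}p_n(t)\big]
=-\frac{(1-\theta)_n}{(n-1)!}\,t^{n-1}(1-t)^{-\theta}.
\]
Termwise integration shows that
$e_n=z^{-n}(1-\lambda z)^{1-\theta}p_n(\lambda z)$ has $z^{-n}$ as its only
negative power and satisfies \eqref{eq-T}. The $e_n$ span the elements of
$\mathcal N$ for which $g$ is a polynomial in $1/z$. The general case follows
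by uniform approximation on a circle $|z|=r$ with $1<r<1/\lambda$.

Since $f-(1-\lambda z)^{-\theta}\in\mathcal N$, we conclude that
\begin{equation}\label{eq-Bf}
B_k(f)=\|y\|^2-k^2\|a-Ty\|^2 .
\end{equation}
The quadratic part of \eqref{eq-Bf} is positive definite precisely when
$k\|T\|<1$. We then call $(\theta,\lambda,k)$ \emph{admissible}. This is the
condition for the inequality $B_k(f)\le0$ to confine $y$ to a bounded
ellipsoid, as an area theorem should.

\begin{thm}\label{thm-complex}
Let $\theta\in\C\setminus\Z$ and $0<k\le1$.

{\rm(a)} Suppose that $(\theta,\lambda,k)$ is admissible, and put
$D=1-k^2T^*T$. If $\varkappa(\psi)\le k$, then
\[
\big\|D^{1/2}y+k^2D^{-1/2}T^*a\big\|^2
\le k^2\big\langle(1-k^2TT^*)^{-1}a,a\big\rangle .
\]
Equality is attained in $\Sigma(k)$.

{\rm(b)} The triple $(\theta,\lambda,k)$ is admissible for all
$\lambda\in(0,1)$ if and only if \eqref{eq-lens} holds.

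{\rm(c)} The triple $(\theta,\lambda,1)$ is admissible if and only if
${}_2F_1(\theta,1-\bar\theta;1;t)\ne0$ for $0\le t\le\lambda^2$.
\end{thm}

\begin{proof}
(a) Complete the square in \eqref{eq-Bf}, using
$1+k^2TD^{-1}T^*=(1-k^2TT^*)^{-1}$. The left-hand side minus the right-hand
side is then $B_k(f)$, and Proposition~\ref{prop-basic} applies. The
construction of extremal maps in Theorem~\ref{thm-gen} did not use that the
exponents are real.

(b) Put $s=\re\theta$, and suppose first that $0<s<1$. For the real exponent
$s$, the functions $e_n$ belong to $\cH$. So \eqref{eq-pos} and \eqref{eq-T}
give $\|T(s,\lambda)\|\le1$ for all $\lambda<1$, and hence also for the
limiting matrix $T(s,1)$. With $\Lambda=\operatorname{diag}(\lambda^n)$ we have
$T(s,\lambda)=\Lambda T(s,1)\Lambda$, so $\|T(s,\lambda)\|\le\lambda^2$.

The ratio $|(\theta)_m|/(s)_m$ is nondecreasing in $m$, with limit
$\Gamma(s)/|\Gamma(\theta)|$. The same holds for $1-\theta$ and $1-s$. The
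entries of $T(s,\lambda)$ are positive, so comparison of entries gives
\[
\|T(\theta,\lambda)\|
\le\frac{\Gamma(s)\Gamma(1-s)}{|\Gamma(\theta)\Gamma(1-\theta)|}\,\lambda^2
=\frac{|\sin\pi\theta|}{\sin\pi s}\,\lambda^2 .
\]
Thus \eqref{eq-lens} is sufficient.

Now let $s$ be arbitrary. The phases of $a_m$ and $b_n$ can be removed by
diagonal unitary operators, so $T$ has the same norm as the matrix
$(|T_{mn}|)$. As $m,n\to\infty$,
\[
|T(\theta,1)_{mn}|\sim\frac{|\sin\pi\theta|}\pi\,\frac{(m/n)^{s-1/2}}{m+n}.
\]
Test the quadratic form of this matrix on the vector with entries $n^{-1/2}$
for $L\le n\le L^2$, and zero elsewhere. Letting $L\to\infty$, we get
\[
\sup_{\lambda<1}\|T(\theta,\lambda)\|
\ge\frac{|\sin\pi\theta|}\pi\int_0^\infty\frac{t^{s-1}}{1+t}\,\diff t .
\]
The right-hand side is $|\sin\pi\theta|/\sin\pi s$ if $0<s<1$, and infinite
otherwise. Thus \eqref{eq-lens} is necessary.

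(c) The norm $\|T\|$ is continuous and nondecreasing in $\lambda$, and tends to
$0$ with $\lambda$. As $T$ is compact, it suffices to show that $1$ is an
eigenvalue of $T^*T$ if and only if
${}_2F_1(\theta,1-\bar\theta;1;\lambda^2)=0$. This hypergeometric value is the
constant term of the Laurent series of
\[
W(z)=(1-\lambda z)^{-\theta}(1-\lambda/z)^{\bar\theta-1},\qquad
\lambda<|z|<1/\lambda .
\]
Let $u=(1-\lambda z)^{1-\theta}g\in\mathcal N$ be holomorphic in this annulus,
and put $\eta_n=\sqrt n\,u_{-n}$. By \eqref{eq-T}, the equation
$\eta=T^*T\eta$ means that $B_1(u,e_n)=0$ for all $n$. Equivalently, $zu'$ is
orthogonal on the unit circle to $(1-\lambda z)^{1-\theta}z^{-n}$ for all
$n\ge1$. This says that $(1-\lambda/z)^{1-\bar\theta}zu'$ has no negative
powers, or, what is the same, that $zu'/W$ has none. On the other hand,
\begin{equation}\label{eq-ode}
(1-\lambda z)^\theta zu'=z\big[(1-\lambda z)g'-(1-\theta)\lambda g\big]
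\end{equation}
has no positive powers, and so neither has $zu'/W$. Hence $\eta=T^*T\eta$ if
and only if $zu'$ is a constant multiple of $W$.

If $\eta=T^*T\eta$ and $\eta\ne0$, then $|\eta_n|=O(|b_n|)$. So
$u=\sum\eta_ne_n/\sqrt n$ is a nonconstant element of $\mathcal N$, holomorphic
in the annulus. Since $zu'$ has no constant term, neither has $W$.

Conversely, suppose that $W$ has no constant term. Solve $zu'=W$ in the
annulus, and choose the constant of integration so that
$g=(1-\lambda z)^{\theta-1}u$ has $g_0=0$. By \eqref{eq-ode},
$mg_m=\lambda(m-\theta)g_{m-1}$ for $m\ge1$. Hence $g_m=0$ for $m\ge0$, and
$u\in\mathcal N$. The corresponding vector $\eta$ is nonzero by \eqref{eq-T},
and $\eta=T^*T\eta$.
\end{proof}

\begin{rem}
For $k=1$ the set \eqref{eq-lens} is the real interval $(0,1)$. For $k<1$ it
is a lens around this interval, which fills the strip $0<\re\theta<1$ as
$k\to0$. We have not determined the corresponding set of complex exponents for
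three or more branch points.
\end{rem}

\end{document}
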